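\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\On}{\mathsf{On}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Mon}{\operatorname{Mon}}

\begin{document}

\title{Veblen progressions and the transcendentals of\\ Conway's field of ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nim-arithmetic makes the ordinals into an algebraically closed field. Conway showed in 1976 that its first transcendental is $\omega^{\omega^\omega}$ and asked for the next one. We prove that, as this field acquires the roots of its polynomials, it runs through a Veblen progression. Each cyclic group of odd prime order and each alternating group of degree at least five is responsible for one Veblen derivative.

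It follows that every transcendental after the first is a common fixed point of $\varphi_0,\varphi_1,\varphi_2,\ldots$, so that the second transcendental is at least $\varphi_\omega(0)$. In low degrees the description is exact. Above $\omega^{\omega^\omega}$, the ordinals that are fields closed under equations of degree at most $2$, $3$, $4$ and $5$ are the values of $\varphi_1$, $\varphi_2$, $\varphi_2$ and $\varphi_4$, respectively.

We do not determine the second transcendental. We do show that raising our lower bound would require an impossibility theorem for Tschirnhaus transformations, of the kind sought in Hilbert's thirteenth problem.
\end{abstract}

\section{Introduction}

Conway \cite{ONAG} discovered that the ordinals carry a field structure which involves no arbitrary choices. Letting $\alpha',\beta'$ range over the ordinals below $\alpha,\beta$, define
\begin{enumerate}
\item $\alpha+\beta$ to be the least ordinal different from all $\alpha'+\beta$ and $\alpha+\beta'$;
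\item $\alpha\beta$ to be the least ordinal different from all $\alpha'\beta+\alpha\beta'+\alpha'\beta'$.
\end{enumerate}
The result is an algebraically closed field $\On_2$ of characteristic two. As Conway does, we identify an ordinal with the set of its predecessors, and from now on we put the usual ordinal operations in square brackets.

An ordinal is a {\em transcendental} if it is an algebraically closed subfield of $\On_2$, and hence transcendental over its predecessors. The first of these is
\[\tau=[\omega^{\omega^\omega}],\]
an algebraic closure of $\mathbb F_2$ whose arithmetic was worked out by Lenstra \cite{Lenstra77}. Conway posed the problem of describing the second, and it is still open. Lenstra \cite{Lenstra78} showed that the first quadratically closed field after $\tau$ is $\varepsilon_0$, and Risnoveanu \cite{Ris} has recently studied further quadratically closed fields. We know of no earlier result that locates the closure in any degree above two.

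The appearance of $\varepsilon_0$ suggests that the problem belongs to the theory of transfinite iteration of normal functions. Let $\langle\varphi_\alpha\rangle_{\alpha\in\On}$ be the Veblen progression \cite{Veblen} of $\varphi(\xi)=[\omega^\xi]$. Fern\'andez-Duque and Joosten \cite{FJ} showed that it is part of a canonical iteration of $\varphi$, the {\em hyperation} $\langle\varphi^\xi\rangle_{\xi\in\On}$, by way of the identity $\varphi_\alpha=\varphi^{[\omega^\alpha]}$. We shall see that $\On_2$ carries out such an iteration by itself, and that its steps are marked by finite simple groups.

Call a field {\em $n$-closed} if every non-constant polynomial of degree at most $n$ over it has a root in it. Let $\pi(n)$ be the number of primes not exceeding $n$.

\begin{theorem}\label{main}
Let $L>\tau$ be an ordinal.
\begin{enumerate}
\item $L$ is a $2$-closed field if and only if it is a value of $\varphi_1$.
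\item $L$ is a $3$-closed field if and only if it is a $4$-closed field, if and only if it is a value of $\varphi_2$.
\item $L$ is a $5$-closed field if and only if it is a value of $\varphi_4$.
\item If $L$ is an $n$-closed field and $n\geq4$, then it is a value of $\varphi_{n+\pi(n)-4}$.
\item If $L$ is a transcendental, then it is a value of $\varphi_\omega=\varphi^{[\omega^\omega]}$.
\end{enumerate}
\end{theorem}

In particular, every ordinal below $\varphi_\omega(0)$ is algebraic over $\mathbb F_2(\tau)$. Some familiar ordinals satisfy very simple equations; for instance,
\[\varphi_2(0)^5=\tau\qquad\text{and}\qquad\varphi_3(0)^5+\varphi_3(0)=\tau.\]

Upper bounds in this subject come from counting polynomials. Lower bounds are harder, since one must show that the roots adjoined for some polynomials do not solve too many later ones by accident. Our main tool is the fact that every successor in the sequence of subfields above $\tau$ is Hilbertian. This provides, at each such step, an equation independent of the earlier ones.

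Theorem \ref{main} falls short of solving Conway's problem. It places the second transcendental between $\varphi_\omega(0)$ and the easy upper bound, which is the small Veblen ordinal. There is, however, a precise sense in which $\varphi_\omega(0)$ is all that Galois groups can detect. If an equation can be brought to a one-parameter normal form, with the help of equations of lower degree, whenever its group permits this, then the transcendentals above $\tau$ are {\em exactly} the values of $\varphi_\omega$ (Theorem \ref{barrier}).

\medskip
{\bf Plan of the paper.} Section \ref{sec:arith} reviews Veblen progressions and the subfields of $\On_2$. Section \ref{sec:hilb} proves that successor fields are Hilbertian, and Section \ref{sec:quad} uses this to treat quadratic equations. In Section \ref{sec:mon} we attach a polynomial to each of our simple groups, and in Section \ref{sec:der} we show that it accounts for one Veblen derivative. Section \ref{sec:trans} deduces Theorem \ref{main} and discusses upper bounds.

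\section{Ordinal arithmetic and nim-arithmetic}\label{sec:arith}

\subsection{Veblen progressions}

Given a class $C$ of ordinals, let $C'$ be the class of limit ordinals $\gamma$ such that $C\cap\gamma$ has order type $\gamma$. This operation preserves inclusions. If $C$ is closed and unbounded and $0\notin C$, then $C'$ is the class of fixed points of the function that enumerates $C$. We call it the {\em derivative} of $C$.

Write $V_\alpha$ for the range of $\varphi_\alpha$. Then $V_1$ is the class of epsilon numbers, $V_\omega=\bigcap_{j<\omega}V_j$, and for $j\geq1$,
\begin{equation}\label{eq:der}
(V_j\cup\{\tau\})'=V_j'=V_{j+1}.
\end{equation}
We often use the fact that, if a well-order has a power of $\omega$ as its order type, then so does each of its non-empty final segments, with the same exponent.

\subsection{Stages}

A {\em stage} is an ordinal $L\geq\tau$ that is a subfield of $\On_2$. The next stage is denoted $L^+$. We write $x_L$ for the ordinal $L$ when it is viewed as an element of $L^+$, and $k$ for the ordinal $\tau$ when it is viewed as a field.

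Order the monic non-constant polynomials over $\On_2$ first by degree and then lexicographically, comparing the highest coefficients first. For a stage $L$, let $P_L$ be the least such polynomial over $L$ that has no root in $L$. If $L$ is algebraically closed, put $P_L=\infty$, which is larger than every polynomial.

The following is due to Conway \cite[Chapter 6]{ONAG}; see also \cite[Sections 1 and 2]{DiMuro}.

\begin{theorem}\label{conway}
Let $L$ be a stage and $x=x_L$.
\begin{enumerate}
\item If $P_L$ has degree $n$, then it is irreducible over $L$, $x$ is one of its roots, and $L^+=L(x)=[L^n]$.
\item If $P_L=\infty$, then $L^+=[L^L]$ is the rational function field $L(x)$.
\item In both cases, $[L\cdot c+d]=cx+d$ for all $c,d\in L$.
\end{enumerate}
\end{theorem}

Thus every stage is a power of $\omega$. The stages form a closed unbounded class, and so do the algebraically closed ones.

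\begin{definition}
A {\em base} is a monic polynomial $f$ of degree at least two with $f(0)=0$. We write $C(f)$ for the class of stages $L$ with $P_L\geq f$, and $D(f)$ for the class of stages $L$ with $P_L>f+b$ for every ordinal $b$.
\end{definition}

The polynomials $f+b$ form an interval of our ordering. Hence $C(f)\setminus D(f)$ consists of the stages $L$ for which $P_L$ has the form $f+b$. Both $C(f)$ and $D(f)$ are closed and contain all algebraically closed stages.

\begin{lemma}\label{mono}
If $F<L$ are stages with $P_F=f+b$ and $P_L=f+c$, then $b<c$.
\end{lemma}

\begin{proof}
Each $f+a$ with $a\leq b$ has a root in $F^+\subseteq L$.
\end{proof}

All of our upper bounds rest on the next observation.

\begin{lemma}\label{upper}
If $L\in C(f)'$ and the coefficients of $f$ lie in $L$, then $L\in D(f)$.
\end{lemma}

\begin{proof}
Since $C(f)$ is closed, $L\in C(f)$. Suppose that $P_L=f+b$. The stages $F\in C(f)\cap L$ that contain the coefficients of $f+b$ have order type $L$. For each of them, $P_F=f+b_F$ with $b_F\leq b$. By Lemma \ref{mono} the map $F\mapsto b_F$ is strictly increasing. This is impossible, as $L$ is a limit ordinal and $b<L$.
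\end{proof}

Inseparability plays only a small role.

\begin{lemma}\label{perfect}
If $E$ is an algebraically closed stage and $t=x_E$, then the first $\omega$ stages after $E$ are the fields $E(t^{1/2^j})$, $j<\omega$. All stages that are not of this form are perfect. In particular, limit stages are perfect.
\end{lemma}

\begin{proof}
If $L=E(s)$ is a stage with $s$ transcendental over $E$, then $L$ contains a non-square, so that $P_L=X^2+a$ for some $a$. The only inseparable quadratic extension of $E(s)$ is $E(s^{1/2})$, which gives the first claim. The union of these $\omega$ stages is perfect, and the later stages, up to and including the next algebraically closed one, are algebraic over it.
\end{proof}

\section{Hilbertian stages}\label{sec:hilb}

We use {\em Hilbertian} in the sense of \cite{FrJ}, where Hilbert's irreducibility theorem is required for separable polynomials only. We need the following facts.

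\begin{theorem}\label{hilb}\
\begin{enumerate}
\item Rational function fields are Hilbertian. So are finite extensions and purely inseparable extensions of Hilbertian fields.
\item Let $M$ be Hilbertian, let $K/M$ be finite and separable, and let $g\in K[U_1,\ldots,U_r,X]$ be monic and separable in $X$. Then there is $\vec u\in M^r$ such that $g(\vec u,X)$ is separable and its Galois group over $K$ is, as a permutation group, that of $g$ over $K(U_1,\ldots,U_r)$.
\item If $L$ is a Galois extension of a Hilbertian field, then every proper finite separable extension of $L$ is Hilbertian.
\end{enumerate}
\end{theorem}

For the first two items, see \cite[Chapters 12 and 13]{FrJ}, in particular Corollary 12.2.3 and Lemma 13.1.1. The third is Weissauer's theorem \cite{Weissauer}, \cite[Theorem 13.9.1]{FrJ}. It applies to $\On_2$ because the lexicographic ordering is sufficiently compatible with conjugation.

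\begin{lemma}\label{normal}
Let $M\leq L$ be stages such that $P_L\neq\infty$ and the coefficients of $P_L$ lie in $M$. Then $L/M$ is a normal algebraic extension.
\end{lemma}

\begin{proof}
Let $F$ be a stage with $M\leq F<L$. Since $P_L$ has no root in $F$, we have $P_F\leq P_L$. The inequality is strict because $P_F$ has a root in $L$. In particular, $L/M$ is algebraic.

Let $\rho:L\to\On_2$ be an embedding that fixes $M$ pointwise. We show by induction on the stages $F$ with $M\leq F\leq L$ that $\rho F\subseteq L$. Only the successor step needs an argument, so assume that $F<L$ and $\rho F\subseteq L$.

We claim that $\rho P_F<P_L$. This is clear if the degrees differ. Otherwise, consider the coefficients of $P_F$ from the top, down to and including the first place where $P_F$ differs from $P_L$. They are bounded by the corresponding coefficients of $P_L$. As $M$ is an initial segment, they lie in $M$ and are fixed by $\rho$, which proves the claim.

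It follows that $\rho P_F$ has a root in $L$. The remaining factor has smaller degree than $P_L$, so it splits over $L$. Hence $\rho x_F\in L$, and $\rho F^+\subseteq L$.
\end{proof}

\begin{theorem}\label{succ}
For every stage $L$, the field $L^+$ is Hilbertian.
\end{theorem}

\begin{proof}
We use induction on $L$. If $L$ is algebraically closed or a successor stage, then Theorem \ref{hilb}.1 applies. Otherwise $L$ is a limit stage, hence perfect, and some successor stage $M<L$ contains the coefficients of $P_L$. By Lemma \ref{normal}, $L$ is Galois over the perfect closure of $M$, which is Hilbertian by the induction hypothesis. Now apply Theorem \ref{hilb}.3.
\end{proof}

Call a stage {\em ordinary} if it is a perfect successor stage. If $M$ is ordinary, then every $X^2+a$ has a root in $M$, while by Theorem \ref{succ} some $X^2+X+a$ does not. Thus $M^+/M$ is a quadratic Galois extension, and the conjugate of $x_M$ is $x_M+1$.

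\section{Quadratic closure and epsilon numbers}\label{sec:quad}

In this section we extend Lenstra's theorem from $\varepsilon_0$ to all epsilon numbers. Put $\wp y=y^2+y$. A perfect field $K$ is $2$-closed exactly when $\wp K=K$. Thus $C(X^2+X)$ is the class of perfect stages and $D(X^2+X)$ is the class of $2$-closed ones.

For a stage $K$, let $B(K)$ be the set of $a\in K$ that do not lie in the additive group generated by $\wp K$ and the ordinals below $a$. By induction, every $c\in K$ is congruent modulo $\wp K$ to a sum of elements of $B(K)$ that are at most $c$. Let $\theta(K)$ be the order type of $B(K)$.

Each quadratic step removes one element from $B(K)$ and adds a copy of all of it.

\begin{lemma}\label{double}
Let $K$ be a perfect stage that is not $2$-closed, and let $a=\min B(K)$. Then $P_K=X^2+X+a$ and $B(K^+)\cap K=B(K)\setminus\{a\}$. Moreover, $B(K^+)\setminus K$ has order type at least $\theta(K)$.
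\end{lemma}

\begin{proof}
The ordinal $a$ is the least element of $K\setminus\wp K$, which identifies $P_K$. Let $x=x_K$. From
\[\wp(cx+d)=(c^2+c)x+c^2a+\wp d\]
we obtain $\wp K^+\cap K=\wp K+\mathbb F_2a$, and the second claim follows.

For the third, let $c\in B(K)$. The ordinals below $cx$ are the $c'x+d$ with $c'<c$ and $d\in K$. The trace of $K^+/K$ sends $c'x+d$ to $c'$ and commutes with $\wp$. So any relation witnessing $cx\notin B(K^+)$ would yield one witnessing $c\notin B(K)$. Hence $c\mapsto cx$ is an increasing map from $B(K)$ to $B(K^+)\setminus K$.
\end{proof}

In the next two lemmas, $L$ is either $\tau$, or a $2$-closed stage which is an epsilon number and below which the ordinary stages have order type $L$. We put $\lambda=\omega$ in the first case and $\lambda=L$ in the second. We let $K_0$ be the first perfect stage above $L$.

\begin{lemma}\label{start}
$\theta(K_0)\geq\lambda$.
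\end{lemma}

\begin{proof}
Let $x=x_L$. Suppose first that $L$ is algebraically closed, so that $K_0$ is the perfect closure of $L(x)$. For $u,d\in L$ with $u\neq0$, the polynomial $Y^2+Y+ux+d$ is irreducible over $L(x)$, and hence over $K_0$. It follows that $cx\in B(K_0)$ whenever the ordinal $c<L$ is an additive subgroup. The finite powers of two and the stages below $L$ provide at least $\lambda$ such ordinals.

Now suppose that $L$ is not algebraically closed, so that $K_0=L(x)$. Let $N$ be the splitting field of $P_L$ over $L$, and let $H=\Gal(N/L)$. There are $h,h'\in H$ such that
\[z=(1+h')(1+h)x\neq0.\]
Otherwise $h\mapsto x+hx$ would be a non-trivial homomorphism from $H$ to the additive group of $L$. Then $H$ would have a subgroup of index two, although $L$ is $2$-closed.

Let $M<L$ be an ordinary stage large enough that $P_L$ is defined over $M$ and has the same Galois group over $M$ as over $L$. Let $N_M$ be its splitting field over $M$. By Lemma \ref{normal}, $L/M$ is Galois. Since $N_M\cap L=M$, we have
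\[\Gal(N/M)=S\times H,\qquad\text{where }S=\Gal(N/N_M)\cong\Gal(L/M).\]
Applying Theorem \ref{hilb}.2 to $Y^2+Y+Uz$, choose $u\in M$ with $uz\notin\wp N_M$. Put $y=x_M$. We claim that
\begin{equation}\label{eq:new}
uyx\notin L+Mx+\wp N.
\end{equation}

Suppose otherwise, and choose $\sigma\in S$ with $\sigma y=y+1$. The operator $(1+h)(1+\sigma)$ annihilates $L+Mx$ and sends $uyx$ to $u(1+h)x$. Hence $u(1+h)x=\wp v$ for some $v\in N$. As $\wp v\in N_M$, we have $\rho v+v\in\mathbb F_2$ for every $\rho\in S$. Since $h'$ commutes with $\rho$,
\[\rho h'v+h'v=h'(\rho v+v)=\rho v+v.\]
So $v+h'v$ is fixed by $S$ and belongs to $N_M$. But $\wp(v+h'v)=uz$, contrary to the choice of $u$. This proves (\ref{eq:new}).

The group $L+Mx$ is the ordinal $[L\cdot M]$, and $uyx<[L\cdot M^+]$. By (\ref{eq:new}), some $a\in B(K_0)$ satisfies $[L\cdot M]\leq a<[L\cdot M^+]$. These intervals are disjoint for different $M$, and the available $M$ have order type $L$.
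\end{proof}

The use of two commuting automorphisms in this proof is modelled on the arguments of Weissauer \cite{Weissauer} and Haran \cite{Haran}.

\begin{lemma}\label{growth}
Let $\varepsilon$ be the least epsilon number above $L$. No stage strictly between $L$ and $\varepsilon$ is $2$-closed.
\end{lemma}

\begin{proof}
Let $\langle K_\alpha\rangle$ enumerate the stages from $K_0$ on. Suppose that the first $2$-closed one is $K_\delta$, with $K_\delta<\varepsilon$; then also $\delta<\varepsilon$. Put $\theta_\alpha=\theta(K_\alpha)$, let $a_\gamma=\min B(K_\gamma)$ for $\gamma<\delta$, and for $\alpha\leq\delta$ let
\[S_\alpha=\{a_\gamma:\gamma<\alpha\}\cup B(K_\alpha).\]
All ordinals up to $a_\gamma$ lie in $\wp K_{\gamma+1}$. Hence the $a_\gamma$ with $\gamma<\alpha$ increase and precede $B(K_\alpha)$, so that $S_\alpha$ has order type $s_\alpha=[\alpha+\theta_\alpha]$.

By induction on $\beta$ we have $S_\beta\cap K_\alpha=S_\alpha$ for $\alpha\leq\beta\leq\delta$. At successors this is Lemma \ref{double}. At a limit $\beta$, it holds because $c\in K_\alpha$ lies in $B(K_\beta)$ exactly when it lies in $B(K_\eta)$ for all $\eta$ with $\alpha\leq\eta<\beta$. Thus $\alpha\mapsto s_\alpha$ is continuous, and Lemma \ref{double} gives
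\begin{equation}\label{eq:step}
s_{\alpha+1}\geq[s_\alpha+\theta_\alpha].
\end{equation}

Next we check that
\begin{equation}\label{eq:absorb}
[\alpha+\lambda\cdot2^\alpha]=[\lambda\cdot2^\alpha]\qquad\text{for all }\alpha<\varepsilon.
\end{equation}
Write $\lambda=[\omega^\mu]$ and $\alpha=[\omega\beta+m]$ with $m<\omega$. Then $[\lambda\cdot2^\alpha]=[\omega^{\mu+\beta}\cdot2^m]$, so it suffices to see that $\alpha<[\omega^{\mu+\beta}]$. If this fails, then
\[[\omega^{\mu+\beta}]\leq[\omega\beta]\leq[\omega^{1+\beta}]\leq[\omega^{\mu+\beta}].\]
Hence $\beta$ is an epsilon number and $[\mu+\beta]=\beta$. Since $\beta<\varepsilon$, the first fact forces $\beta\leq L=\mu$, which contradicts the second.

By (\ref{eq:absorb}), the inequality $s_\alpha\geq[\lambda\cdot2^\alpha]$ implies $\theta_\alpha\geq[\lambda\cdot2^\alpha]$. Starting from Lemma \ref{start}, and using (\ref{eq:step}) and continuity, we obtain both inequalities for all $\alpha\leq\delta$. But $\theta_\delta=0$.
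\end{proof}

\begin{theorem}\label{quad}
The class of $2$-closed stages is $V_1\cup\{\tau\}$. The ordinary stages below an epsilon number $\varepsilon$ have order type $\varepsilon$.
\end{theorem}

\begin{proof}
We prove by induction on the epsilon numbers $\varepsilon$ that both claims hold up to and including $\varepsilon$. Limits of epsilon numbers are handled by closure.

Otherwise, let $L$ be the preceding epsilon number, or $\tau$ if $\varepsilon=\varepsilon_0$. By Lemma \ref{growth}, no stage strictly between $L$ and $\varepsilon$ is $2$-closed, and so none is algebraically closed. We have $L^+\leq[L^L]<\varepsilon$. By Theorem \ref{conway}.1 and induction on $\alpha<\varepsilon$, the $\alpha$-th stage from $L^+$ on is at most $[(L^+)^{\omega^\alpha}]<\varepsilon$. So the stages between $L$ and $\varepsilon$ have order type $\varepsilon$.

By Lemma \ref{perfect}, all but at most the first $\omega$ of these are perfect, so the ordinary ones also have order type $\varepsilon$. Thus $\varepsilon\in C(X^2+X)'$, and $\varepsilon$ is $2$-closed by Lemma \ref{upper}.
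\end{proof}

\section{Monodromy}\label{sec:mon}

In higher degrees we need to know where in the lexicographic ordering a given Galois group first appears.

Let $f$ be a base of degree $n$ with non-zero formal derivative. Its {\em monodromy group} $\Mon(f)$ is the Galois group of $f+T$ over $E(T)$, where $E$ is any algebraically closed field containing the coefficients of $f$. It does not depend on $E$. It is a transitive subgroup of the symmetric group $\mathfrak S_n$, defined up to conjugacy. For $G\leq\mathfrak S_n$, we write $G\preceq\Mon(f)$ if $\Mon(f)$ is defined and contains a conjugate of $G$.

\begin{lemma}\label{special}
If $K$ is a perfect stage and $P_K=f+b$ for a base $f$, then $\Gal(P_K/K)\preceq\Mon(f)$.
\end{lemma}

\begin{proof}
Since $P_K$ is separable, the derivative of $f$ is non-zero. Let $\Omega$ be the splitting field of $f+T$ over $K(T)$, and let $K_1$ be the algebraic closure of $K$ in $\Omega$. For all but finitely many $c\in K$ the polynomial $f+c$ is separable. For each such $c$, the splitting field of $f+c$ is the residue field of an unramified place of $\Omega$ over $T=c$. It therefore contains $K_1$, and its Galois group is a subgroup of the permutation group $\Gal(\Omega/K(T))$.

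As $K$ is infinite, we may take such a $c$ of the form $f(a)$ with $a\in K$. Then $f+c$ has the root $a$, and the remaining factor splits because its degree is less than that of $P_K$. Hence $K_1=K$, which means that $\Gal(\Omega/K(T))=\Mon(f)$. Now take $c=b$.
\end{proof}

\begin{lemma}\label{constant}
Let $G\leq\mathfrak S_n$, and suppose that $G\preceq\Mon(f)$ for some base $f$ of degree $n$. Then the least such base, which we denote $f_G$, has its coefficients in $k$.
\end{lemma}

\begin{proof}
If $y_1,\ldots,y_n$ are the roots of $f+T$, then $\Mon(f)$ is the group of permutations of $U_1,\ldots,U_n$ that preserve a given irreducible factor of
\[\prod_{\sigma\in\mathfrak S_n}\bigl(Z+U_1y_{\sigma(1)}+\cdots+U_ny_{\sigma(n)}\bigr);\]
see \cite[Section 8.10]{vdW}. This product is a universal polynomial in $Z$, $T$, the $U_i$ and the coefficients of $f$. Thus, over algebraically closed fields, $G\preceq\Mon(f)$ is a first-order condition on the coefficients of $f$.

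Write $f_G=X^n+a_{n-1}X^{n-1}+\cdots+a_1X$, and suppose that $i$ is the largest index with $a_i\notin k$. The field $k$ is an elementary substructure of every algebraically closed stage. Hence some base over $k$ satisfies the condition and has the same coefficients $a_{n-1},\ldots,a_{i+1}$. Its coefficient of $X^i$ is below $\tau\leq a_i$, so it is smaller than $f_G$, a contradiction.
\end{proof}

For $n\geq5$, the base $f_{\mathfrak A_n}$ attached to the alternating group exists. Indeed, let $f$ have algebraically independent coefficients $a_{n-1},\ldots,a_1$. Then $f+T$ is the general polynomial of degree $n$. So $\Mon(f)$ is a transitive normal subgroup of $\mathfrak S_n$, and it contains $\mathfrak A_n$.

\begin{definition}
The {\em marked} bases, and the simple groups {\em attached} to them, are
\begin{enumerate}
\item $X^\ell$ for each odd prime $\ell$, with the cyclic group $\Mon(X^\ell)$ of order $\ell$;
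\item $f_{\mathfrak A_n}$ for each $n\geq5$, with the group $\mathfrak A_n$.
\end{enumerate}
\end{definition}

These bases are pairwise distinct, and all of them have their coefficients in $k$.

\section{Simple groups and Veblen derivatives}\label{sec:der}

Throughout this section, $f$ is a marked base of degree $n$ and $G$ is the group attached to it. We shall prove the converse of Lemma \ref{upper} for $f$.

Let $\mathcal C$ be the class of finite groups that have no subquotient isomorphic to $G$. It is closed under subgroups and quotients. Since $G$ is simple, it is also closed under extensions. For a subfield $A$ of $\On_2$, let $\widehat A$ be the compositum of all finite Galois extensions of $A$ with group in $\mathcal C$. By these closure properties, $\widehat A$ has no proper Galois extension with group in $\mathcal C$.

\begin{lemma}\label{persist}
Let $A$ be a subfield of $\On_2$.
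\begin{enumerate}
\item If $F\subseteq\widehat A$ is a perfect stage and $P_F<f$, then $F^+\subseteq\widehat A$.
\item If the Galois group of a separable polynomial over $A$ contains a transitive copy of $G$, then the polynomial is irreducible over $\widehat A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim it suffices to see that $\Gal(P_F/F)\in\mathcal C$, for then $P_F$ splits over $\widehat A$. If $f=X^\ell$, then $P_F$ has degree less than $\ell$, so the order of its group is prime to $\ell$. If $G=\mathfrak A_n$, then its group has order less than $n!/2$. This is clear when $\deg P_F<n$, and otherwise follows from Lemma \ref{special} and the minimality of $f$.

For the second claim, the Galois group over $\widehat A$ is a normal subgroup of the Galois group over $A$, with quotient in $\mathcal C$. It therefore meets the copy of $G$ non-trivially, and by simplicity contains it.
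\end{proof}

The next lemma says that every ordinary stage gives rise to a new equation of the form $f+b=0$.

\begin{lemma}\label{fresh}
Let $M$ be an ordinary stage, and let $A$ be the field generated over $M^+$ by all roots of all $f+c$ with $c\in M$. Then there is $b\in M^+\setminus M$ such that $f+b$ is irreducible over $\widehat A$.
\end{lemma}

\begin{proof}
Put $K=M^+$, $y=x_M$ and $\Gamma=\Mon(f)$. Since $k$ is algebraically closed, $f+T$ has Galois group $\Gamma$ over $E(T)$ for every field $E\supseteq k$. The elements $U_1+U_2y$ and $U_1+U_2(y+1)$ are algebraically independent generators of $K(U_1,U_2)$ over $K$. Hence
\[(f+U_1+U_2y)\,(f+U_1+U_2(y+1))\]
has Galois group $\Gamma\times\Gamma$ over this field. By Theorem \ref{hilb}.2, there is $b\in K$, with conjugate $\bar b$ over $M$, such that $(f+b)(f+\bar b)$ is separable and has group $\Gamma\times\Gamma$ over $K$. In particular $b\neq\bar b$, so $b\notin M$.

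Let $\Omega$ be the splitting field of this polynomial over $K$. It is Galois over $M$. The group $W=\Gal(\Omega/M)$ contains $\Gamma\times\Gamma$ with index two, and conjugation by any element of the other coset exchanges the two factors. The field $A$ is Galois over $M$ and contains $K$, so
\[R=\Gal(\Omega/\Omega\cap A)\]
is a normal subgroup of $W$ contained in $\Gamma\times\Gamma$. The Galois group of $f+b$ over $A$ is the first projection of $R$. By Lemma \ref{persist}.2, it suffices to show that this projection contains $G$. Note that $W/R$ is a quotient of $\Gal(A/M)$.

Suppose that $f=X^\ell$. Then $A/M$ is abelian, so $R$ contains all commutators of $W$. The commutator of $(g,1)$ with an element that exchanges the factors has first coordinate $g^{\pm1}$. So $R$ projects onto $\Gamma=G$.

Suppose that $G=\mathfrak A_n$. Then $G\times G$ is a minimal normal subgroup of $W$. If $R$ does not contain it, then $W/R$ has a chief factor of order $(n!/2)^2>n!$. However, $A$ is a compositum of Galois extensions of $M$ of degree at most $n!$. So every finite quotient of $\Gal(A/M)$ has a series of normal subgroups with factors of order at most $n!$, and its chief factors obey the same bound. Hence $R\supseteq G\times G$.
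\end{proof}

\begin{theorem}\label{derivative}
For every marked base $f$, we have $D(f)=C(f)'\cup\{\tau\}$.
\end{theorem}

\begin{proof}
The right-hand side is contained in $D(f)$ by Lemma \ref{upper}. Conversely, let $L\in D(f)$ with $L>\tau$. Then $L$ is $2$-closed. By Theorem \ref{quad}, it is an epsilon number, and the ordinary stages below it have order type $L$.

Fix an ordinary stage $M<L$, and take $A$ and $b$ as in Lemma \ref{fresh}. Let $F_M$ be the least stage $F\geq M^+$ with $P_F\geq f+x_M$. Since $L\in D(f)$, we have $F_M\leq L$.

We claim that $F_M\subseteq\widehat A$. Every stage $F$ with $M^+\leq F<F_M$ is algebraic over $M$, hence perfect. Moreover, either $P_F<f$, or $P_F=f+c$ with $c\in M$. In both cases $F\subseteq\widehat A$ implies $F^+\subseteq\widehat A$, by Lemma \ref{persist}.1 and by the definition of $A$, respectively. The claim follows by induction.

So $f+b$ has no root in $F_M$, and therefore $f+x_M\leq P_{F_M}\leq f+b$. In other words,
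\[P_{F_M}=f+b_M\qquad\text{with}\qquad M\leq b_M<M^+.\]
In particular, $F_M\in C(f)$ and $F_M<L$. The map $M\mapsto b_M$ is strictly increasing, so by Lemma \ref{mono} the same holds for $M\mapsto F_M$. Thus $C(f)\cap L$ has order type $L$.
\end{proof}

In the language of \cite{FJ}, if $g$ enumerates $C(f)$, then the hyperate $g^\omega$ enumerates $D(f)\setminus\{\tau\}$.

\section{Transcendentals}\label{sec:trans}

\subsection{Lower bounds and exact values}

\begin{proof}[Proof of Theorem \ref{main}]
Item 1 is contained in Theorem \ref{quad}.

\paragraph{Items 4 and 5.} Let $g_1<g_2<\cdots$ list the marked bases. We have $g_1=X^3$, so $C(g_1)=V_1\cup\{\tau\}$. Clearly $C(g_{j+1})\subseteq D(g_j)$. By Theorem \ref{derivative}, (\ref{eq:der}) and induction,
\[D(g_j)\subseteq V_{j+1}\cup\{\tau\}.\]
For $n\geq4$ there are $j=(\pi(n)-1)+(n-4)$ marked bases of degree at most $n$, and every $n$-closed stage lies in $D(g_j)$. This gives Item 4. Item 5 follows because $V_\omega=\bigcap_{j<\omega}V_j$.

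\paragraph{Item 2.} By Theorem \ref{derivative}, $D(X^3)=V_2\cup\{\tau\}$. Every $3$-closed stage lies in this class. Conversely, a stage in $D(X^3)$ has no quadratic extension and, by Kummer theory, no cyclic cubic extension. Every non-trivial subgroup of $\mathfrak S_4$ has a quotient of order two or three, so such a stage is $4$-closed.

\paragraph{Item 3.} By Item 2, $C(X^5)=V_2\cup\{\tau\}$. The base that follows $X^5$ is $X^5+X$, so Theorem \ref{derivative} gives
\[C(X^5+X)=D(X^5)=V_3\cup\{\tau\}.\]

We claim that every $K\in D(X^5+X)$ is $5$-closed; this is Bring's classical reduction. Suppose that $K$ has an extension $N$ of degree five. For $y\in N$, let
\[X^5+e_1(y)X^4+\cdots+e_5(y)\]
be its characteristic polynomial, so that $e_i$ is a form of degree $i$ on the $K$-vector space $N$. The kernel of $e_1$ has dimension four. As $K$ is $2$-closed, it contains a vector $v\neq0$ with $e_2(v)=0$. Within this kernel, the vectors orthogonal to $v$ for the polar form of $e_2$ make up a space of dimension at least three. In a plane of that space not containing $v$, choose $w\neq0$ with $e_2(w)=0$. Then $e_1$ and $e_2$ vanish on $Kv+Kw$. As $K$ is $3$-closed, $e_3$ vanishes at some $y\neq0$ in this plane.

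Since $e_1$ is the identity on $K$, we have $y\notin K$. Its characteristic polynomial $X^5+aX+b$ is therefore irreducible. After scaling $y$ we may assume that $a$ is $0$ or $1$, because $K$ is perfect. This contradicts $K\in D(X^5+X)$, and the claim is proved.

Thus $D(X^5+X)$ is the class of $5$-closed stages. It remains to see that $X^5+X$ is marked. Let $f=f_{\mathfrak A_5}$, which differs from $X^5$. If $f>X^5+X$, then
\[C(f)\subseteq D(X^5+X)\subseteq D(f).\]
This contradicts Theorem \ref{derivative}, since the second element of $C(f)$ is not in $C(f)'$. So $f=X^5+X$, and $D(X^5+X)=V_4\cup\{\tau\}$.
\end{proof}

The Veblen normal form of a stage thus carries information about the equation it satisfies.

\begin{corollary}
Let $L>\tau$ be a stage in $V_r\setminus V_{r+1}$, where $r<\omega$. Then $P_L$ is a polynomial of degree at most $r+3$. For $r=0,1,2,3,4$, its degree is $2,3,5,5,6$, respectively.
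\end{corollary}

\begin{proof}
If $L$ were $(r+3)$-closed, Theorem \ref{main} would place it in $V_{r+1}$. The exact values follow from Items 1--3 and from Item 4 with $n=6$.
\end{proof}

\begin{example}
In $\On_2$ we have $\varepsilon_0^3=\tau$, $\ \varphi_2(0)^5=\tau$ and $\varphi_3(0)^5+\varphi_3(0)=\tau$.
\end{example}

\begin{proof}
Let $f$ be marked, let $F$ be the least element of $C(f)$ above $\tau$, and let $A$ be the perfect closure of $k(\tau)$. By Lemma \ref{persist}, $F\subseteq\widehat A$ and $f+\tau$ has no root in $F$. Each $f+c$ with $c<\tau$ has a root in $k$, so $P_F=f+\tau$. Now take $f=X^3$, $X^5$ and $X^5+X$.
\end{proof}

The first of these identities is already a consequence of Lenstra's theorem.

\subsection{Upper bounds}

An upper bound comes from the Veblen functions of several variables. It uses no Galois theory and we claim no novelty for it; compare \cite[Section 5]{Lenstra78}.

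Order finite sequences of ordinals lexicographically, padding on the left with zeros. Let $V_{\vec0}=V_0$. For $\vec a\neq\vec0$, let $V_{\vec a}$ consist of those $\gamma>0$ that lie in $V_{\vec c}'$ for every $\vec c<\vec a$ whose entries after its first difference from $\vec a$ are below $\gamma$. The {\em small Veblen ordinal} is the least ordinal that belongs to all of the classes $V_{(1,0,\ldots,0)}$.

\begin{prop}
The small Veblen ordinal is a transcendental.
\end{prop}

\begin{proof}
To a base $f=X^n+a_{n-1}X^{n-1}+\cdots+a_1X$ assign $s(f)=(1,a_{n-1},\ldots,a_1)$. We show by induction on $f$ that $V_{s(f)}\subseteq C(f)$. Any $L\in V_{s(f)}$ is an epsilon number, hence a stage. Suppose that $P_L=g+b$ for a base $g<f$. The coefficients of $g$ lie in $L$, so $L\in V_{s(g)}'\subseteq C(g)'$, which contradicts Lemma \ref{upper}. Now take $f=X^n$ for all $n$.
\end{proof}

The gap between the two bounds has a simple source. Each degree has many bases but only finitely many Galois groups, and our lower bound uses only the first base at which a group appears. Whether the later bases are ever needed depends on the following statement.

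\begin{definition}
The {\em reduction principle} is the following assertion. Let $n\geq5$, let $K$ be an $(n-1)$-closed stage, and let $Q$ be an irreducible polynomial of degree $n$ over $K$ with non-abelian Galois group $G$. Let $f$ be a base of degree $n$ over $k$ with $G\preceq\Mon(f)$. Then $K[X]/(Q)$ is generated over $K$ by a root of $f+b$, for some $b\in K$.
\end{definition}

For $f=X^5+X$ this is Bring's reduction of the quintic. In general it says that, once all equations of lower degree can be solved, the Galois group is the only obstruction to a Tschirnhaus transformation into the form $f+b$.

\begin{theorem}\label{barrier}
If the reduction principle holds, then the transcendentals above $\tau$ are exactly the values of $\varphi_\omega$. In particular, the second transcendental is then $\varphi_\omega(0)$.
\end{theorem}

\begin{proof}
Say that a base $g$ is {\em used} if $P_K=g+c$ for some stage $K$ and some $c$. Let $g$ be used and of degree $n\geq3$, and let $G=\Gal(P_K/K)$. The stage $K$ is $(n-1)$-closed, so $G$ has no proper subgroup of index less than $n$.

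If $G$ is abelian, it has order $n$. Then $n$ is prime, and $g=X^n$ by Kummer theory. Otherwise $n\geq5$. By Lemma \ref{special}, $f_G$ exists and $f_G\leq g$. By Lemma \ref{constant} and the reduction principle, some $f_G+b$ with $b\in K$ is irreducible over $K$, so that $g\leq f_G$. Hence $g=f_G$.

Thus only finitely many bases of each degree $n\geq3$ are used. On the other hand, all marked bases are used, by Theorem \ref{derivative}. So we may list the used bases of degree at least three as $h_1<h_2<\cdots$. We have $V_1\subseteq C(h_1)$ and $D(h_j)=C(h_{j+1})$. By Lemma \ref{upper} and induction, $V_j\subseteq C(h_j)$ for all $j$. It follows that $P_L=\infty$ for all $L\in V_\omega$. The converse is Theorem \ref{main}.5.
\end{proof}

\section*{Concluding remarks}

Conway's two recursions make no mention of fixed points. Nevertheless, they single out the ranges of $\varphi_1$, $\varphi_2$, $\varphi_3$ and $\varphi_4$, and they pass through infinitely many Veblen derivatives before producing a second transcendental.

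We do not offer the reduction principle as a conjecture. It runs against Hilbert's expectation \cite{Hilbert} that already the general sextic requires two parameters, and the second transcendental may well be the small Veblen ordinal. Theorem \ref{barrier} shows what a proof of this would involve. Even to pass $\varphi_\omega(0)$, and hence to reach $\Gamma_0$, one must exhibit an equation that cannot be brought to a one-parameter form allowed by its group, no matter how many auxiliary equations of lower degree are solved first. Impossibility results of this kind are the central difficulty in the theory of resolvent degree \cite{FW,RS}. To our knowledge, no equation has yet been shown there to require algebraic functions of two variables.

The first undecided case is that of the $6$-closed stages. Those above $\tau$ are values of $\varphi_5$, and we do not know whether $\varphi_5(0)$ is one of them.

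\end{document}
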